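\documentclass[amsmath,amssymb,aps,prd,preprint]{revtex4-1}

\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\lP}{\ell_p}
\newcommand*{\HH}{\mathcal{H}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{On the largest primordial gravitational wave signal allowed in bouncing models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Symmetric quantum bounces filled with dust, radiation and an almost stiff fluid are known to
produce too few gravitational waves to be detected. We prove a bound which requires neither a
given matter content, nor a bounce mechanism, nor time symmetry, nor a limit on the curvature.
Suppose that a flat universe bounces once, that its scale factor grows away from the bounce no
faster than the powers $\nu_-$ and $\nu_+$ of conformal time, and that it decelerates while the
observed mode is inside the Hubble radius. Then the limit $\Omega_N$ on extra radiation implies
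$\Omega_g(f)\le\mathrm{const}\times\Omega_N(f/f_*)^{4-2\gamma}$ for the waves amplified from the
vacuum, where $f_*\simeq50$ GHz, $\gamma=\max(\nu_-+\nu_+-1,\nu_-,\nu_+)$, and the constant is
explicit. The exponent is optimal whenever it is positive. If the bounce is brief and the
equation of state parameter outside it is an arbitrary function $\lambda(\eta)\ge1/3$, we obtain
$h^2\Omega_g\le2\times10^{-23}(f/\mathrm{Hz})^2$. In particular, approaching stiff matter in an
asymmetric model does not make the signal observable. For a common lower limit on $\lambda$ in the
two branches, the suppression disappears exactly at $\lambda=1/9$. We also exhibit a symmetric
bounce, soft at high density and with sub-Planckian curvature, whose signal is within reach of LISA.
\end{abstract}

\maketitle

\section{Introduction}

In a bouncing cosmology the present expansion is preceded by a contraction, and the initial
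singularity is absent~\cite{Novello,Battefeld}. Vacuum fluctuations of the metric are amplified
during this history and survive as a stochastic background of gravitational waves. Since the
physics of the bounce is unknown, one would like to know which statements about this background do
not depend on it.

A quantum bounce with dust and radiation yields a very small signal~\cite{Bessada}. Pinto-Neto and
Scardua~\cite{PS} added a fluid with constant equation of state parameter $1/3<\lambda<1$. With
matched approximations and numerical solutions, they found that the signal remains undetectable if
the model is symmetric. They suggested that this conclusion extends to other fields dominating the
bounce, and that it might be evaded by asymmetric models with $\lambda\to1$.

Many other spectra have been computed since~\cite{Bergeron,BenDayan}. Li obtained analytical
spectra for sequences of phases with constant equation of state, and used the limit on extra
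radiation to constrain the energy of the bounce~\cite{Li1,Li2}. Zhu and Cai found detectable
signals when an ekpyrotic contraction is followed by a matter-like reheating~\cite{ZhuCai}. The idea
that nucleosynthesis makes a blue spectrum unobservable was used for the cyclic model by Boyle,
Steinhardt and Turok~\cite{BST}, and related constraints are given in
Refs.~\cite{BoyleBuonanno,Giovannini}. These works rely on a parametrized background or spectrum.
Two kinds of rigorous results are available for general backgrounds. The bounds of Visser and
Boonserm~\cite{Visser,BV} limit the amplification by the total variation of $\ln a$, which allows a
flat spectrum even in a radiation dominated bounce. Ageeva and Stepanov~\cite{AS} recently used
trace identities to obtain \emph{lower} bounds on frequency-integrated graviton production.

The purpose of this paper is to prove an \emph{upper} bound at each frequency, valid for arbitrary
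time dependence of the equation of state. It has the form
\[
\Omega_g(f)\le \mathrm{const}\times\Omega_N\left(\frac{f}{f_*}\right)^{4-2\gamma},\qquad
\gamma=\max(\nu_-+\nu_+-1,\ \nu_-,\ \nu_+).
\]
Here $\nu_\pm=2/(1+3\lambda_\pm)$, the numbers $\lambda_-$ and $\lambda_+$ are lower limits on the
equation of state in the contraction and in the expansion, and $f_*$ is fixed by the observed limit
$\Omega_N$ on extra radiation. The curvature and the depth of the bounce do not appear. For
$\lambda_\pm=\lambda\le1/3$ the exponent is $2(9\lambda-1)/(1+3\lambda)$, the slope found for a
single fluid in Ref.~\cite{PS}. We show that this slope controls all stiffer histories, and that
the exponent cannot be improved. The result turns the conclusion of Ref.~\cite{PS} into a theorem
for a much larger class of models and excludes the proposed stiff exception. An explicit example
shows that the conclusion does not extend to arbitrary fields.

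In section II we formulate graviton production in a general background. In section III we define
the class of backgrounds and show that it contains the models of Ref.~\cite{PS}. In section IV we
prove the bound and its optimality, and compare it with observations. Section V contains the
conclusions.

\section{Relic gravitons in a general bouncing model}

We consider a spatially flat background with scale factor $a(\eta)$, where $\eta$ is conformal time
and $a=1$ today. We set $\hbar=c=1$, $\lP^2=8\pi G/3$ and $\HH=a'/a$. Each tensor mode satisfies
\begin{equation}
w''+2\HH w'+k^2w=0 .
\label{mode}
\end{equation}
This equation also holds when $a(\eta)$ is a Bohmian quantum trajectory~\cite{Peter}. With
$\Pi=a^2w'$, it is equivalent to
\begin{equation}
X'=\begin{pmatrix}\HH&k\\-k&-\HH\end{pmatrix}X,\qquad
X=\begin{pmatrix}\sqrt k\,a\,w\\ \Pi/(\sqrt k\,a)\end{pmatrix}.
\label{system}
\end{equation}
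The transfer matrix $M(\eta_2,\eta_1)$ of this system is real and has unit determinant. We write its
operator norm as $\|M\|=\|M^{-1}\|=e^{r(\eta_2,\eta_1)}$. Therefore, adding an interval at either end
of the evolution changes $r$ by at most the value of $r$ for that interval. Since
$|(\ln|X|)'|\le|\HH|$, one also has the known bound~\cite{Visser}
\begin{equation}
r(\eta_2,\eta_1)\le\int_{\eta_1}^{\eta_2}|\HH|\,\dd\eta .
\label{TV}
\end{equation}

In the far past the mode is in the vacuum, $aw\sim e^{-ik\eta}/\sqrt{2k}$, so that $X=(1,-i)/\sqrt2$
up to a phase. In the far future $|X|^2=\cosh2r_k=1+2n_k$, where $r_k=r(+\infty,-\infty)$ and $n_k$
is the number of gravitons per mode. Summing over polarizations, their energy density per
logarithmic interval, in units of the present critical density $\rho_c$, is
\begin{equation}
\Omega_g(k)=\frac{k^4n_k}{\pi^2\rho_c},\qquad n_k=\sinh^2r_k,\qquad k=2\pi f .
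\label{Omega}
\end{equation}

These gravitons act as extra radiation. For $f\gtrsim10^{-10}$ Hz, observations
require~\cite{Maggiore,Planck}
\begin{equation}
\int_k^\infty\Omega_g(q)\frac{\dd q}{q}\le\Omega_N,\qquad
h^2\Omega_N=5.6\times10^{-6}\,\Delta N_{\rm eff}\simeq1.7\times10^{-6},
\label{Neff}
\end{equation}
where we take $\Delta N_{\rm eff}=0.3$ and $h$ is the reduced Hubble constant. We define
\begin{equation}
k_*^4=\frac{4\pi^2}{3}\Omega_N\rho_c,\qquad f_*=\frac{k_*}{2\pi}\simeq5.0\times10^{10}\ \mathrm{Hz}.
\label{kstar}
\end{equation}
Then Eq.~\eqref{Neff} reads $\int_k^\infty q^3n_q\,\dd q\le3k_*^4/4$, and
$\Omega_g=\frac43\Omega_N\,n_k(k/k_*)^4$.

We will need one exact identity. If $r_T(q)$ denotes $r(T,-T)$ for the wavenumber $q$, then
\begin{equation}
\int_0^\infty\ln\cosh^2r_T(q)\,\dd q=\frac\pi2K,\qquad K\equiv\int_{-T}^{T}\HH^2\dd\eta .
\label{sumrule}
\end{equation}
This is the first trace identity of scattering theory~\cite{ZF}, applied to gravitons in
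Ref.~\cite{AS}. We recall its proof, because we use it on a finite interval.

The combinations $\xi_\pm=(X_1\pm iX_2)/\sqrt2$ obey $\xi_\pm'=\mp iq\xi_\pm+\HH\xi_\mp$. Take
$\xi_+(-T)=e^{iqT}$ and $\xi_-(-T)=0$, and put $\alpha(q)=e^{iqT}\xi_+(T)$. For real $q$ one has
$|\alpha|=\cosh r_T$. Iteration gives
\[
\alpha(q)=1+\int_{-T}^T\dd s\int_{-T}^s\dd t\;\HH(s)\HH(t)e^{2iq(s-t)}+\dots,
\]
which is entire and is bounded for $\operatorname{Im}q\ge0$. In that half plane
$(|\xi_+|^2-|\xi_-|^2)'=2\operatorname{Im}q\,(|\xi_+|^2+|\xi_-|^2)$, which implies $|\alpha|\ge1$.
Hence $\ln|\alpha|$ is bounded and harmonic, and the Poisson formula gives
\[
\kappa\ln|\alpha(i\kappa)|=\frac1\pi\int_0^\infty\frac{\kappa^2}{q^2+\kappa^2}\ln\cosh^2r_T(q)\,\dd q .
\]
As $\kappa\to\infty$, the left hand side tends to $K/2$, because the omitted terms of the series are
$O(\kappa^{-2})$. Monotone convergence on the right hand side gives Eq.~\eqref{sumrule}.

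\section{The background models}

Fix the observed wavenumber $k$ and put $T=\theta/k$, with $1\le\theta\le5$. We take $\HH$ to be
continuous and piecewise continuously differentiable, and impose three conditions:
\begin{itemize}
\item[(i)] There is a single bounce, at $\eta=0$. That is, $\eta\HH\ge0$ and $a_b\equiv a(0)>0$.
\item[(ii)] There are constants $\nu_\pm>0$ and $D\ge1$ such that
\begin{equation}
\frac{a(\pm t)}{a(\pm s)}\le D\left(\frac ts\right)^{\nu_\pm}\qquad\text{for }0<s<t\le T .
\label{growth}
\end{equation}
\item[(iii)] For $|\eta|\ge T$, one has $|\HH|\le k/2$, and $|\HH|$ decreases monotonically to zero
as $|\eta|$ grows.
\end{itemize}
No Friedmann equation is assumed, and the two branches are independent. As in Ref.~\cite{PS}, we
ignore the recent dark energy era, during which $\HH$ is negligible compared with the wavenumbers of
interest.

To interpret these conditions, define the effective equation of state by $(1/\HH)'=(1+3\lambda)/2$.
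It is the ratio of pressure to energy density wherever general relativity holds. The monotonicity in
(iii) means $\lambda\ge-1/3$. Condition (ii) follows from a lower limit on $\lambda$ outside the
bounce. Indeed, suppose that the bounce phase ends at $\eta_1$, with values $a_1$ and $\HH_1>0$, and
that $\lambda(\eta)\ge\lambda_+>-1/3$ for $\eta_1\le\eta\le T$. Integration gives
\begin{equation}
\HH\le\frac{\nu}{\eta-\eta_0},\qquad \nu=\frac{2}{1+3\lambda_+},\qquad \eta_0=\eta_1-\frac{\nu}{\HH_1}.
\label{floor}
\end{equation}
There are two cases.
\begin{itemize}
\item[(a)] If $\eta\HH\le\nu$ during the bounce phase, we call the bounce \emph{brief}. Then
$\eta_0\le0$, so $\eta\HH\le\nu$ up to $T$. Condition (ii) holds with $D=1$, and $\HH(T)\le k/2$ for
$\theta=2\nu$.
\item[(b)] For any other bounce phase, Eq.~\eqref{floor} gives
$a(t)/a(s)\le[(t-\eta_0)/(s-\eta_0)]^\nu$ for $\eta_1\le s<t$. Using also $a\ge a_b$ before $\eta_1$,
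we find that condition (ii) and $\HH(T)\le k/2$ hold with
\begin{equation}
D=\frac{a_1}{a_b}\max\left(1,\frac{\eta_1\HH_1}{\nu}\right)^{\nu},\qquad \theta=2\nu+k\eta_1 .
\label{Dgeneral}
\end{equation}
\end{itemize}
The contracting branch is treated in the same way, and one takes the larger $D$ and $\theta$. Thus
$D$ is of order one if the bounce phase lasts a few Hubble times and spans about one $e$-fold,
whatever its mechanism. The factor $D$ also accommodates short soft episodes, such as the mass
thresholds of the primordial plasma. There is no upper limit on $\lambda$, so ekpyrotic phases are
included.

Let us now verify the conditions for the models of Ref.~\cite{PS}. Their classical and quantum
Friedmann equations are the two limits of
\begin{equation}
(aa')^2=H_0^2\sum_i\Omega_i\left(a^{\mu_i}-a_b^{\mu_i}\right),\qquad \mu_i=3(1-\lambda_i),
\label{friedmann}
\end{equation}
see also Ref.~\cite{Vitenti}. We allow dust ($\mu=3$) and any number of fluids with
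$1/3\le\lambda_i<1$, that is, $0<\mu_i\le2$. Write
\[
\frac{(aa')^2}{a^2-a_b^2}=G_0(a)+G_d(a),\qquad
G_d=H_0^2\Omega_d\left(a+\frac{a_b^2}{a+a_b}\right),\qquad \delta=\frac{G_d}{G_0},
\]
where $G_d$ is the dust term. The function $G_0$ is nonincreasing, because it is a sum of chord
slopes of the concave functions $x^{\mu_i/2}$, with $x=a^2$. Therefore
\[
|\eta|\le\frac{1}{\sqrt{G_0(a)}}\int_{a_b}^a\frac{u\,\dd u}{\sqrt{u^2-a_b^2}}
=\sqrt{\frac{a^2-a_b^2}{G_0(a)}},
\qquad\text{so that}\qquad \eta\HH\le\sqrt{1+\delta(a)} .
\]
The ratio $\delta$ increases with $a$, and $\delta(u)\le(3u/2a)\,\delta(a)$ for $u\le a$. It follows
that, for $0<s<t\le T$,
\[
\ln\frac{a(t)\,s}{a(s)\,t}=\int_{a(s)}^{a(t)}\left(1-\frac1{\eta\HH}\right)\frac{\dd a}{a}
\le\int_{a(s)}^{a(t)}\frac{\delta}{2}\frac{\dd a}{a}\le\frac34\,\delta\bigl(a(T)\bigr).
\]
Moreover, each term $(a^{\mu_i}-a_b^{\mu_i})/a^4$ of $\HH^2$ decreases once
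$a/a_b\ge(1-\mu_i/4)^{-1/\mu_i}$, and this threshold is at most $4^{1/3}<2$. Hence, if $a(T)\ge2a_b$
and $\delta(a(T))\le0.1$, conditions (i)--(iii) hold with
\begin{equation}
\nu_\pm=1,\qquad \theta=2.1,\qquad D=e^{0.075},
\label{PSconstants}
\end{equation}
uniformly in $a_b$, $\Omega_i$ and $\lambda_i$. When the radiation density has its observed value,
the requirement on $\delta$ is amply satisfied for $f\ge10^{-10}$ Hz.

This argument treats each branch separately, so it also applies to a contraction with no radiation,
provided that dust is subdominant at $\eta=-T$. If the stiff fluid is converted into radiation in the
classical expansion, then $\lambda\ge1/3$ as long as dust is negligible, and case (a) preserves
$\eta\HH\le1$. If the conversion occurs within the bounce phase, case (b) applies.

\section{Analytical bounds and their consequences}

Our main result is the following.

\medskip\noindent\textbf{Theorem.}
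\emph{Let conditions (i)--(iii) and the limit~\eqref{Neff} hold for a wavenumber $k\le10^{-5}k_*$. Then}
\begin{equation}
\Omega_g(k)\le\frac43\,C^2D^4\,\Omega_N\left(\frac{k}{k_*}\right)^{4-2\gamma},
\label{main}
\end{equation}
\emph{where}
\begin{gather}
\gamma=\max(\nu_-+\nu_+-1,\ \nu_-,\ \nu_+),\nonumber\\
C=3(2\theta+1)\,e^{4-2/P}\left(\frac\theta2\right)^{\gamma},\qquad P=\max(1,\nu_-,\nu_+).
\label{constants}
\end{gather}
\emph{If $\gamma<2$, the exponent $4-2\gamma$ cannot be increased. If $\gamma\ge2$, no bound with a
positive exponent holds.}

\medskip
For the proof we divide the evolution into three regions:
\begin{itemize}
\item[(A)] $\eta\le-T$, before the mode leaves the Hubble radius;
\item[(B)] $|\eta|\le T$, around the bounce;
\item[(C)] $\eta\ge T$, after the mode has returned.
\end{itemize}
We first bound the amplification in each region, and then use Eq.~\eqref{Neff} to remove the
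remaining dependence on the bounce.

In region (C), take any wavenumber $q\ge k$ and put $y=\HH/q$, which is nonincreasing and at most
$1/2$. Consider the quadratic form $Q=X_1^2+X_2^2+2yX_1X_2$, for real $X$. It satisfies
$(1-y)|X|^2\le Q\le(1+y)|X|^2$, and Eq.~\eqref{system} gives
\[
Q'=2y'X_1X_2\le\frac{-y'}{1-y}\,Q .
\]
Thus $Q/(1-y)$ is nonincreasing. For $T\le s<t$ this yields
$|X(t)|^2\le|X(s)|^2[1+y(s)]/[1-y(s)]$, that is,
\begin{equation}
r(t,s)\le\artanh\frac{\HH(s)}{q}.
\label{tail}
\end{equation}
Region (A) follows by time reversal. In particular, the limit defining $r_q$ exists. By the convexity
of $\artanh$ on $[0,1/2]$, the two regions together give
\begin{equation}
|r_q-r_T(q)|\le2\artanh\frac{k}{2q}\le\frac kq\ln3\qquad(q\ge k).
\label{tails}
\end{equation}

In region (B), define
\[
a_\pm=a(\pm T),\qquad J_\pm=\left|\int_0^{\pm T}\frac{\dd\eta}{a^2}\right|,\qquad I=J_++J_- .
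\]
Let $w_1$ and $w_2$ be the solutions with $(w,\Pi)=(1,0)$ and $(w,\Pi)=(0,1)$ at the bounce, and let
$X^{(1)}$ and $X^{(2)}$ be the corresponding vectors. As in the Sonin--P\'olya theorem~\cite{Szego}, we
use the amplitude $A=(w^2+w'^2/k^2)^{1/2}$. It satisfies $|X|=\sqrt k\,aA$ and
$(A^2)'=-4\HH w'^2/k^2$, so it does not increase away from the bounce.

For $w_1$ this gives $A\le1$. For $w_2$ and $\eta>0$, the equation $\Pi'=-k^2a^2w$ shows that
$0\le\Pi\le1$ and $0\le w_2\le J_+$ until the first zero of $\Pi$. If there is no such zero before
$T$, then $A(T)\le J_++1/(ka_+^2)$. If there is one, then $A=w_2\le J_+$ at that time, and the same
inequality follows. The contracting branch is analogous.

The matrix $\Phi=(X^{(1)},X^{(2)})$ has unit determinant, and $M(T,-T)=\Phi(T)\Phi(-T)^{-1}$. This
expresses $M$ as the sum of two matrices of rank one, whose norms are $|X^{(1)}(T)||X^{(2)}(-T)|$ and
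$|X^{(2)}(T)||X^{(1)}(-T)|$. Hence
\begin{equation}
\|M(T,-T)\|\le k\,a_+a_-I+\frac{a_+}{a_-}+\frac{a_-}{a_+}.
\label{upper}
\end{equation}

There is a matching lower bound. From $|w_1|\le1$ and the monotonicity of $a$ we get
\begin{equation}
|w_1'|\le k^2|\eta|,\qquad 1-\tfrac12k^2\eta^2\le w_1\le1 .
\label{w1}
\end{equation}
For $kT\le1$ one may write $w_2=w_1\int_0^\eta\dd s/(a^2w_1^2)$, and so
\begin{equation}
\|M(T,-T)\|\ge M_{12}=k\,a_+a_-\,w_1(T)w_1(-T)\int_{-T}^T\frac{\dd\eta}{a^2w_1^2}\ge\frac14k\,a_+a_-I .
\label{lower}
\end{equation}
Equations~\eqref{upper} and~\eqref{lower} use only condition (i). Since $J_\pm\ge T/a_\pm^2$, they show
that $\|M\|$ lies between $1/4$ and $2$ times $ka_+a_-I$ when $kT=1$. This is a rigorous version, for
any single bounce, of the estimate $\Omega_g\propto k^6I^2a^4$ of Ref.~\cite{PS}.

We now use condition (ii). Suppose that
\begin{equation}
a(\pm\tau)\le e^2a_b\qquad\text{for some }0<\tau\le T,
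\label{tau}
\end{equation}
and put $Z=T/\tau$ and $z_\pm=a_\pm/a_b$. Then $1\le z_\pm\le e^2DZ^{\nu_\pm}$. With
$P_+=\max(1,\nu_+)$, conditions (i) and (ii) also give
$a(\eta)\ge\max[a_b,\,a_+(\eta/T)^{P_+}/D]$ on $[0,T]$. The two entries are equal at
$\bar\eta=T(D/z_+)^{1/P_+}$, and integration yields
\[
J_+\le\frac{\bar\eta}{a_b^2}\left(1+\frac1{2P_+-1}\right)\le\frac{2\bar\eta}{a_b^2}.
\]
Consequently,
\[
k\,a_+a_-J_+\le2\theta D^{1/P_+}z_+^{1-1/P_+}z_-
\le2\theta D^2e^{4-2/P_+}Z^{\nu_-+\max(\nu_+-1,0)}\le2\theta D^2e^{4-2/P}Z^\gamma .
\]
The same bound holds for $J_-$. Each of the last two terms of Eq.~\eqref{upper} is at most
$\max(z_+,z_-)\le D^2e^{4-2/P}Z^\gamma$. Finally, Eq.~\eqref{tails} gives
$\sqrt{n_k}\le e^{r_k}/2\le\frac32\|M(T,-T)\|$. We conclude that
\begin{equation}
\sqrt{n_k}\le3(2\theta+1)\,e^{4-2/P}D^2\left(\frac T\tau\right)^\gamma .
\label{nk}
\end{equation}
For radiation this grows as $T/\tau$, whereas Eq.~\eqref{TV} would allow $(T/\tau)^2$. This gain is
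what suppresses the spectrum.

It remains to show that $\tau$ need not be small. For $n\ge0$ and $u>0$, the quantity $\ln(1+n)-un$ is
at most $u-1-\ln u$ if $u<1$, and at most zero otherwise. Take $u=(q/k_*)^3$ and integrate. By
Eq.~\eqref{Neff},
\begin{equation}
\int_k^\infty\ln(1+n_q)\,\dd q\le\frac94k_*+\frac34k_*=3k_* .
\label{entropy}
\end{equation}
The function $\phi(r)=(\ln\cosh^2r)^{1/2}$ has $0\le\phi'\le1$, because
$\ln\cosh^2r\ge\tanh^2r$. The triangle inequality in $L^2(k,\infty)$, with Eqs.~\eqref{tails}
and~\eqref{entropy}, then gives
\[
\int_k^\infty\ln\cosh^2r_T(q)\,\dd q\le\left(\sqrt{3k_*}+\sqrt k\,\ln3\right)^2 .
\]
For $q<k$, Eq.~\eqref{TV} and the Cauchy--Schwarz inequality give
$\ln\cosh^2r_T\le2r_T\le2\sqrt{2TK}$. Inserting both estimates in Eq.~\eqref{sumrule}, we find
\[
\frac\pi2K\le2\sqrt{2\theta kK}+\left(\sqrt{3k_*}+\sqrt k\,\ln3\right)^2 .
\]
Solving this quadratic inequality, and using $\theta\le5$ and $k\le10^{-5}k_*$,
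\begin{equation}
\sqrt K\le\sqrt{\frac{6k_*}{\pi}}+\left(\frac4\pi\sqrt{2\theta}+\sqrt{\frac2\pi}\ln3\right)\sqrt k
<1.40\sqrt{k_*}.
\label{Kbound}
\end{equation}
Thus $K<2k_*$. A second use of the Cauchy--Schwarz inequality gives
$\ln[a(\pm\tau)/a_b]\le\sqrt{K\tau}$, so Eq.~\eqref{tau} holds with $\tau=2/k_*$. Equation~\eqref{nk}
becomes $\sqrt{n_k}\le CD^2(k_*/k)^\gamma$, which proves Eq.~\eqref{main}.

We turn to optimality. Let $\gamma<2$, so that $\nu_\pm<2$. If both $\nu_\pm\ge1$, take
\begin{equation}
a=a_b\left(1+\frac{\eta^6}{\tau^6}\right)^{\nu_\pm/6}\qquad\text{for }\pm\eta\ge0 .
\label{extremal}
\end{equation}
Otherwise, keep this form on the branch with the larger exponent. On the other branch use
$\HH=\nu\eta^5\tau^6/(\eta^6+\tau^6)^2$, where $\nu$ is the smaller exponent, so that
$a\le e^{\nu/6}a_b$ there. In both cases conditions (i)--(iii) and Eq.~\eqref{tau} hold for every
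$k\le1/\tau$, with $D=1$ and $\theta=4$. In what follows $c_1,c_2,\dots$ are positive constants
depending only on $\nu_\pm$.

Equation~\eqref{nk} gives $n_q\le c_1(q\tau)^{-2\gamma}$ for $q\tau\le1$. For $q\tau\ge1$,
Eqs.~\eqref{TV} and~\eqref{tail} show that $n_q$ is bounded. For large $q\tau$ we use $v=aw$, which
obeys $v''+\omega^2v=0$ with $\omega^2=q^2-a''/a$. The Liouville--Green theorem~\cite{Olver} bounds
the relative error of the WKB solutions, and of their derivatives, by $e^V-1$, where
$V=\int|\omega^{-1/2}(\omega^{-1/2})''|\,\dd\eta$. Here $V=O[(q\tau)^{-3}]$, so
$n_q=O[(q\tau)^{-6}]$. It follows that $\int_0^\infty q^3n_q\,\dd q\le c_2\tau^{-4}$, and
Eq.~\eqref{Neff} is satisfied for $\tau=c_3/k_*$.

Now apply Eq.~\eqref{lower} on $|\eta|\le1/k$. In the first case $I\ge\tau/(2a_b^2)$ and
$a_\pm\ge a_b(k\tau)^{-\nu_\pm}$. In the second case $ka_+a_-I\ge\max(a_+/a_-,a_-/a_+)$. Either way,
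$ka_+a_-I\ge\frac12(k\tau)^{-\gamma}$. The intervals $1/k\le|\eta|\le4/k$ reduce $e^{r}$ by at most a
factor $4^4$, by Eq.~\eqref{TV}, and the rest of the evolution by at most a factor $3$. Therefore, for
all sufficiently small $k/k_*$,
\begin{equation}
\Omega_g(k)\ge c_4\,\Omega_N\left(\frac{k}{k_*}\right)^{4-2\gamma}.
\label{optimal}
\end{equation}
If $\gamma\ge2$, the class contains these examples with smaller exponents, for which $\gamma$ is
arbitrarily close to $2$ from below. This completes the proof of the theorem. When $\nu_+\ge1$, the
examples can be joined to a radiation era by lowering $\eta\HH$ smoothly to $1$ over one $e$-fold of
$\eta$ after $\eta=4/k$. None of the estimates is affected.

The theorem places no limit on the curvature, and the examples above need not be sub-Planckian. We
therefore give a separate example which is symmetric, sub-Planckian and detectable. Let $a$ be even,
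with
\begin{equation}
a=a_b\left(1+\frac{\eta^2}{\tau^2}\right)\qquad\text{for }|\eta|\le(1-\epsilon)\eta_r ,
\label{soft}
\end{equation}
and let $a''$ decrease smoothly to zero at $|\eta|=\eta_r$ and vanish afterwards. This describes a
pressureless stage at high density, with radiation on both sides. A dust era at much larger $a$ has a
negligible effect on the modes of interest, by Eq.~\eqref{tail}. The curvature length at the bounce is
of order $L=a_b\tau$. We give the constants in the limit of small $\epsilon$ and large
$R=\eta_r/\tau$, with $\epsilon R^3\ge1$. In this limit $\sigma\equiv a'(\eta_r)=2a_bR/\tau$,
$a(\eta_r)=\sigma\eta_r/2$ and $J\equiv\int_0^{\eta_r}\dd\eta/a^2=\pi\tau/(4a_b^2)$.

For $|\eta|\ge\eta_r$ the variable $v$ oscillates freely. Multiplying the transfer matrices of the two
symmetric halves of the remaining interval gives
\[
\sqrt{n_k}=\left|kv_1v_2+\frac{v_1'v_2'}{k}\right|_{\eta=\eta_r},\qquad
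v_1=aw_1,\qquad v_2=v_1\int_0^\eta\frac{\dd s}{v_1^2}.
\]
At $k=1/(2\eta_r)$, Eq.~\eqref{w1} implies $v_1>0$ and
$v_1'(\eta_r)\ge\frac78\sigma-k^2\eta_ra(\eta_r)=\frac34\sigma$. The integral in $v_2$ is at least
$J$, so $\sqrt{n_k}\ge Jv_1'^2/k$. In the radiation era the background density is
$\rho=\sigma^2/(\lP^2a^4)$, and the graviton density $\rho_g$ satisfies
\begin{equation}
\frac1\rho\frac{\dd\rho_g}{\dd\ln k}=\frac{k^4n_k\lP^2}{\pi^2\sigma^2}\ge\frac{81}{4096}\frac{\lP^2}{L^2}.
\label{signal}
\end{equation}

To bound the total energy, put $x=q\tau$ and use Eqs.~\eqref{tails} and~\eqref{upper} with $T=4/q$. For
$x\le1$ they give
\[
\sqrt{n_q}\le\frac{3\pi}{4}x\left[1+\min\left(\frac{16}{x^2},\frac{8R}{x}\right)\right]^2+3 .
\]
The ranges $x<2/R$ and $2/R<x<1$ each contribute at most $(3\pi/4)^2\,8192R^2\tau^{-4}$ to
$\int q^3n_q\,\dd q$, to leading order in $R$. The range $x>1$ contributes only $O(\tau^{-4})$, by the
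Liouville--Green bound. Hence $\rho_g/\rho\le2304\,\lP^2/L^2$.

With the standard thermal history, these fractions are multiplied by $1.6\times10^{-5}$ to obtain
$h^2\Omega_g$ today. For $L=200\,\lP$ we get $h^2\Omega_g>7\times10^{-12}$ at $k=1/(2\eta_r)$, while
the integrated density is below $10^{-6}$ and respects Eq.~\eqref{Neff}. Placing this wavenumber at
$3$ mHz gives $R\sim5\times10^7$, and the soft stage ends at a temperature of about $5\times10^5$ GeV,
long before nucleosynthesis.

\begin{table}
\caption{\label{tab}Upper bounds on $h^2\Omega_g$ from Eq.~\eqref{main}, rounded up, for a brief bounce
with $\lambda(\eta)\ge\lambda_{\min}$ on both branches. Here $\nu_\pm=\nu=2/(1+3\lambda_{\min})$,
$\theta=2\nu$ and $D=1$. Time symmetry is not assumed.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\lambda_{\min}$&$4-2\gamma$&$10^{-8}$ Hz&$3$ mHz&$0.1$ Hz&$10$ Hz\\
\hline
$1/3$&$2$&$2\times10^{-39}$&$2\times10^{-28}$&$2\times10^{-25}$&$2\times10^{-21}$\\
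$1/4$&$10/7$&$2\times10^{-28}$&$2\times10^{-20}$&$2\times10^{-18}$&$2\times10^{-15}$\\
$1/5$&$1$&$4\times10^{-20}$&$2\times10^{-14}$&$4\times10^{-13}$&$4\times10^{-11}$\\
$1/6$&$2/3$&$2\times10^{-13}$&$5\times10^{-10}$&$6\times10^{-9}$&$2\times10^{-7}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We can now compare with observations. Projected sensitivities to $h^2\Omega_g$ are of order $10^{-13}$
for LISA and the Einstein Telescope, and of order $10^{-17}$ for BBO near
$0.1$ Hz~\cite{Thrane,Smith,Schmitz}. The pulsar timing signal is of order $10^{-9}$ near
$10^{-8}$ Hz~\cite{NANOGrav}. The consequences of our results are the following.

\begin{itemize}
\item For a brief bounce with $\lambda(\eta)\ge1/3$, and for the models of Eq.~\eqref{friedmann} with
the constants~\eqref{PSconstants}, the theorem gives
\begin{equation}
h^2\Omega_g(f)\le2\times10^{-23}\left(\frac{f}{\mathrm{Hz}}\right)^2,\qquad
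10^{-10}\ \mathrm{Hz}\le f\le4\times10^5\ \mathrm{Hz}.
\label{number}
\end{equation}
In the symmetric models~\eqref{friedmann}, the modes with $a(T)<2a_b$ also obey this bound, provided
that $\delta(2a_b)\le0.1$. Indeed, Eqs.~\eqref{TV} and~\eqref{tail}, applied on either side of
$a=2a_b$, give $e^{r_k}\le12$ for them.

\item The bound is uniform as $\lambda_i\to1$ and does not require symmetry. Creating the radiation
after the bounce and approaching stiff matter, as proposed in Ref.~\cite{PS}, therefore does not make
detectable the modes which leave the Hubble radius in the stiff era. The integral $I_q$ of that
reference does diverge in this limit, but the stiff term of Eq.~\eqref{friedmann} vanishes at the same
time.

\item Undetectability extends to equations of state softer than radiation, as shown in
Table~\ref{tab}. For a brief bounce, $\lambda\ge1/4$ keeps the signal below all the sensitivities
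quoted above, $\lambda\ge1/5$ keeps it below that of LISA, and $\lambda\ge1/6$ cannot account for the
pulsar timing signal.

\item With a common limit $\lambda\ge\lambda_{\min}$, the signal is suppressed by a positive power of
$f/f_*$ throughout the class if and only if $\lambda_{\min}>1/9$.

\item Conversely, suppose that LISA finds a background of vacuum origin with
$h^2\Omega_g\ge10^{-13}$ at $3$ mHz. Under conditions (i) and (iii), Eq.~\eqref{main} with $\nu_\pm=1$
requires $D>2\times10^3$. The ratio $a/|\eta|$ must then have grown by at least this factor over some
interval, going away from the bounce.
\end{itemize}

\section{Conclusion}

We have bounded the vacuum gravitational wave spectrum of a single flat bounce in terms of the growth
of its scale factor and the observed limit on extra radiation. The growth condition restricts how much
more a long wave can be amplified than a short one, and the radiation limit restricts the short waves.
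The resulting inequality~\eqref{main} has the optimal power of the frequency, although we do not claim
that its constant is optimal.

The absence of a detectable signal found in Ref.~\cite{PS} is thus due to the stiffness of the matter
and the brevity of the bounce, and not to time symmetry or to the particular quantum dynamics. It
persists for asymmetric and arbitrarily stiff models, and it fails for the symmetric
model~\eqref{soft}. The detectable spectra in the recent literature are consistent with this picture.
The matter-like reheating of Ref.~\cite{ZhuCai} has $\nu_+=2$, so that $\gamma\ge2$. In
Ref.~\cite{Li2} the modes oscillate many times within the bounce phase, so that condition (iii) fails.

The theorem concerns linear tensor modes which start in the vacuum and obey Eq.~\eqref{mode}. It does
not cover waves sourced by scalar perturbations, gauge fields or phase transitions, and we have not
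studied the scalar perturbations of the examples. If the tensor kinetic term or propagation speed is
modified near the bounce, the action can be brought to the standard form by a change of time variable
and an effective scale factor~\cite{AS}. The theorem then applies whenever that effective scale factor
satisfies the conditions of section III.

\end{document}
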